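\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\lb}{\varLambda}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Determining modes and the Landau--Lifshitz bound]{Determining modes for the 3D Navier--Stokes equations and the Landau--Lifshitz bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that weak solutions of the forced 3D Navier--Stokes equations (NSE) are determined by their averages over an adaptive dyadic grid. The mean number of cubes obeys the Landau--Lifshitz bound, with no assumption on regularity or intermittency. For Fourier modes, we bound a determining wavenumber by Kolmogorov's wavenumber uniformly down to extreme intermittency, with convergence in $L^2$. Steady states give matching lower bounds for intermittency dimensions between $1$ and $3$. For time-dependent forces in the energy class, no fixed finite set of Fourier modes is determining.
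\end{abstract}

\maketitle

\section{Introduction}

We study the Navier--Stokes equations (NSE)
\begin{equation}\label{nse}
u_t+(u\cdot\nabla)u-\nu\Delta u+\nabla p=f,\qquad \nabla\cdot u=0,
\end{equation}
on $\T^3=(\R/L\Z)^3$. The velocity $u$ and the force $f\in L^2_{\rm loc}(H^{-1})$ have zero mean.

Foias and Prodi \cite{FP} proved that two 2D flows with the same force approach each other as soon as finitely many of their Fourier modes do. Averages over small cells can replace the modes \cite{FTi,JT}. The 3D counterparts \cite{CFMT,HT} require bounds that are not available for Leray--Hopf solutions. Still, the Landau--Lifshitz heuristic predicts about $(L\kappa_3)^3$ degrees of freedom. Here
\[
\kappa_d:=\left(\frac{\la_0^d\av{\|\nabla u\|_2^2}}{\nu^2}\right)^{\frac1{d+1}},\qquad \la_q:=\frac{2^q}{L},
\]
and $\av{\cdot}$ is the average over a time interval of length $T$. The number $\kappa_3$ is Kolmogorov's dissipation wavenumber, and $\kappa_d$ is its version for intermittency dimension $d\in[0,3]$.

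Cheskidov, Dai, and Kavlie \cite{CDK} removed the regularity assumption by letting the cutoff depend on time. They attached a wavenumber $\lb_u(t)$ to each solution and proved that $\|u-v\|_2\to0$ if $u$ and $v$ agree below $\max\{\lb_u,\lb_v\}$. Their bound on $\av{\lb_u}$ is $\kappa_d$ for $d=0$ and $\kappa_d^{2+}$ for $d=3$. Cheskidov and Dai \cite{CD} reached $\kappa_d$ for $0<d<3$, with a constant that degenerates at both ends, and with a logarithm at $d=3$. The most recent result we know of is due to Cheskidov and Peng \cite{CP}. It reads
\begin{equation}\label{CP}
\av{\lb_u}\lesssim\la_0+\kappa_d\min\{\log^2(L\kappa_d),\,d^{-2}\},
\end{equation}
with convergence in $H^{-5/4}$. For a general Leray--Hopf solution these estimates control only the first moment of $\lb_u$. They do not show that the mean number of modes $\av{(L\lb_u)^3}$ is finite.

We first lower the wavenumber. Let $u_q$ be the Littlewood--Paley blocks of $u$, and put $\|\phi\|_{s,\la}:=\|(\la^2-\Delta)^{s/2}\phi\|_2$. For $s\in\{-\frac12,0\}$ consider the Reynolds numbers
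\[
\cR^l_q:=\frac{\|\nabla u_{\le q}\|_\infty}{\nu\la_q^2},\qquad
\cR^{h,s}_q:=\max_{1\le i\le3}\ \sup_{\phi\ne0}\frac{\|u^i_{>q}\,\phi\|_{s,\la_q}}{\nu\|\phi\|_{1+s,\la_q}},
\]
where $\phi$ ranges over smooth scalar functions. Define
\[
\lb^s_u(t):=\min\{\la_q:\ \cR^l_q+\cR^{h,s}_q\le c_0,\ q\ge0\},\qquad\min\emptyset:=\infty,
\]
where $c_0$ is a small absolute constant. We write $P_\la$ for the projection onto the modes $|k|\le L\la$, with $P_\infty=I$.

\begin{Theorem}\label{T1}
Let $s\in\{-\frac12,0\}$ and $\delta\ge0$. Let $u,v$ be weak solutions of \eqref{nse} with the same force, $w:=u-v$, and $\lb(t)\ge\max\{\lb^s_u(t),\lb^s_v(t)\}$. If $\|P_{\lb(\tau)}w(\tau)\|_{H^s}\le\delta$ for almost all $\tau\in(t_0,t)$, then
\begin{equation}\label{stab}
\|w(t)\|_{H^s}^2\le4\delta^2+e^{-\nu\la_0^2(t-t_0)}\|w(t_0)\|_{H^s}^2 .
\end{equation}
In particular, $\|P_{\lb(t)}w(t)\|_{H^s}\to0$ implies $\|w(t)\|_{H^s}\to0$ as $t\to\infty$. Two solutions that are bounded in $L^2$ on $(-\infty,0]$ and satisfy $P_\lb w=0$ there coincide on $(-\infty,0]$.
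\end{Theorem}

When the free small constants in the earlier definitions are chosen small enough, $\lb^0_u$ does not exceed the wavenumber of \cite{CDK}, and $\lb^{-1/2}_u$ does not exceed any of the wavenumbers of \cite{CDK,CD,CP}. This is checked in Section~\ref{sec:kol}. Moreover, those papers require the low modes to be equal, whereas here they need only approach each other, as in \cite{FP}.

As in \cite{CD}, we measure intermittency by
\[
\cI_d(u):=\sum_{q\ge0}\la_q^{d-1}\|u_q\|_\infty^2 .
\]
We say that $u$ has intermittency dimension at least $d$, with constant $C_*$, if
\begin{equation}\label{int}
\av{\cI_d(u)}\le C_*\la_0^d\av{\|\nabla u\|_2^2}.
\end{equation}
For $d=0$ this always holds, by Bernstein's inequality. Let $C_0$ be a large absolute constant, let $m_d(x):=\min\{(3-d)^{-1},\log(e+x)\}$, and set
\[
X:=\frac{L^{d+1}}{\nu^2}\big(\cI_d(u)+\la_0^d\|\nabla u\|_2^2\big),\qquad
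K_{u,d}(t):=C_0\la_0\big(1+m_d(X)X\big)^{\frac1{d+1}}.
\]

\begin{Theorem}\label{T2}
Let $d\in[0,3]$. Every weak solution satisfies $\lb_u^{-1/2}\le K_{u,d}$. Under \eqref{int},
\begin{equation}\label{Kbound}
\av{K_{u,d}}\lesssim_{C_*}\la_0+m_d(L\kappa_d)^{\frac1{d+1}}\kappa_d,
\end{equation}
with a constant independent of $d$. If $u,v$ are weak solutions with the same force, $\lb\ge\max\{K_{u,d},K_{v,d}\}$, and $\|P_{\lb(t)}(u-v)(t)\|_2\to0$, then $\|u(t)-v(t)\|_2\to0$.
\end{Theorem}

Since $m_d\le1$ for $d\le2$, the loss in \eqref{CP} at small $d$ is gone, and the convergence is strong for every $d$. The factor $m_d$ near $d=3$ comes only from estimating $\cR^l_q$, as in \cite{CD}. The bound \eqref{CP} is stated without that factor, and $\lb_u^{-1/2}$ inherits every bound valid for the wavenumber of \cite{CP}.

A Fourier cutoff resolves the whole torus at the scale of the most violent eddy. Our main result shows that the hypothesis \eqref{int} can be dropped if the resolution varies in space. Let $g_u$ be the maximal function of $|\nabla u(t)|$, and let $c_1$ be a small absolute constant. Call a dyadic cube $Q\subset[0,L)^3$ of side $\ell(Q)$ \emph{resolved} if
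\begin{equation}\label{res}
\ell(Q)\int_Qg_u^2\,dx\le c_1^2\nu^2 .
\end{equation}
This says that $\ell(Q)$ is below the local Kolmogorov length. Let $\cP_u(t)$ be the family of maximal resolved cubes, and let $\bar w_Q$ denote the average of $w$ over $Q$.

\begin{Theorem}\label{T3}
Let $u$ be a weak solution. For almost every $t$, the family $\cP_u(t)$ is a finite partition of $\T^3$, and
\begin{equation}\label{count}
\#\cP_u(t)\lesssim1+\left(\frac{L\|\nabla u(t)\|_2^2}{\nu^2}\right)^{\frac34},\qquad
\av{\#\cP_u}\lesssim1+(L\kappa_3)^3 .
\end{equation}
If $v$ is a weak solution with the same force and $w:=u-v$, then for all $t_0\le t$,
\begin{equation}\label{vol}
\|w(t)\|_2^2+\nu\int_{t_0}^t\|\nabla w\|_2^2\,d\tau\le\|w(t_0)\|_2^2+\nu\int_{t_0}^t\sum_{Q\in\cP_u\cup\cP_v}\ell(Q)|\bar w_Q|^2\,d\tau .
\end{equation}
In particular, if $u$ and $v$ have the same averages over the cubes of $\cP_u\cup\cP_v$ for almost all times, then $\|w(t)\|_2^2\le e^{-\nu\la_0^2(t-t_0)}\|w(t_0)\|_2^2$.
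\end{Theorem}

For a time-independent force, let $G:=\|f\|_{H^{-1}}/(\nu^2\la_0^{1/2})$ be the Grashof number. On the weak global attractor, \eqref{count} bounds the mean number of determining averages by $C(1+G^{3/2})$. The only unconditional bound in \cite{CDK,CD,CP} is $\av{L\lb_u}\lesssim1+G^2$, which corresponds formally to $G^6$ modes. Counting degrees of freedom by the local dissipation goes back to Ruelle \cite{Ru} and Lieb \cite{Li}, who bounded the number of nonnegative characteristic exponents, and to the phenomenology of \cite{PV}.

Next we give lower bounds.

\begin{Theorem}\label{T4}
Let $d\in[1,3]$. For arbitrarily large $N$, there are a smooth time-independent force and two distinct smooth steady states $u,v$ such that
\[
P_\la u=P_\la v\quad\text{for all }\la<N\la_0,\qquad L\kappa_d\sim N\sim G^{\frac2{d+1}} .
\]
Both satisfy \eqref{int} with an absolute constant $C_*$. If $d=3$, then in addition, for $w=u-v$ and every family $\cP$ of dyadic cubes,
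\begin{equation}\label{volsharp}
\sum_{Q\in\cP}\ell(Q)|\bar w_Q|^2\lesssim\frac{\#\cP}{(L\kappa_3)^3}\,\|\nabla w\|_2^2 .
\end{equation}
\end{Theorem}

Thus, for $1\le d\le3$, no determining wavenumber can be of smaller order than $\kappa_d$. The case $d=1$ shows that Fourier cutoffs may need $(L\kappa_3)^6\sim G^3$ modes. By \eqref{volsharp}, no choice of $o((L\kappa_3)^3)$ dyadic cubes can give \eqref{vol}, so the count in Theorem~\ref{T3} is optimal for that estimate.

Finally, for the class of forces considered in \cite{CD}, the cutoff cannot be taken constant in time. We deduce this from the non-uniqueness theorem of Albritton, Bru\'e, and Colombo \cite{ABC1,ABC2}.

\begin{Theorem}\label{T5}
Let $\eta>0$.

\textup{(a)} For every $\la<\infty$, there are a force with $\sup_t\int_t^{t+1}\|f\|_{H^{-1}}^2\,d\tau\le\eta$ and Leray--Hopf solutions $u,v$ on $[0,\infty)$ such that $P_\la u\equiv P_\la v$ and
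\[
\limsup_{t\to\infty}\|u(t)-v(t)\|_{H^{-1/2}}>0.
\]

\textup{(b)} There is a single force with $\int_\R\|f\|^2_{H^{-1}}\,d\tau\le\eta$ that has, for every $\la<\infty$, two distinct bounded Leray--Hopf solutions on $\R$ with $P_\la u\equiv P_\la v$.
\end{Theorem}

We do not settle whether finitely many Fourier modes are determining for a time-independent force. We also have no matching lower bound for $d<1$, and Theorem~\ref{T4} does not account for the factor $m_d$ near $d=3$.

\section{Preliminaries}

\subsection{Notation}
The symbols $\lesssim$ and $\sim$ hide absolute constants; any further dependence is shown by a subscript. We write $\|\cdot\|_p$ for the $L^p$ norm and $(\cdot,\cdot)$ for the $L^2$ pairing. For zero mean fields, $\|w\|_{H^s}:=\|D^sw\|_2$, where $D:=(-\Delta)^{1/2}$. The maximal function $g_a(x)$ is the supremum of the averages of $|\nabla a|$ over the balls $B_r(x)$, $0<r\le L$. It satisfies $\|g_a\|_2\lesssim\|\nabla a\|_2$. By scaling, we take $\nu=L=1$ in the proofs, except in Sections~\ref{sec:steady} and~\ref{sec:time}, where $\nu=1$ and $L=2\pi$.

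\subsection{Definition of solutions}
A \emph{weak solution} is a divergence-free distributional solution of \eqref{nse} in $C_{\rm w}(L^2)\cap L^2_{\rm loc}(H^1)$. It is a \emph{Leray--Hopf solution} if
\[
\tfrac12\|u(t)\|_2^2+\nu\int_{t_0}^t\|\nabla u\|_2^2\,d\tau\le\tfrac12\|u(t_0)\|_2^2+\int_{t_0}^t(f,u)\,d\tau
\]
for almost all $t_0$ and all $t\ge t_0$. It is a \emph{Leray solution} if $t_0$ may also be the initial time. Leray solutions exist for all divergence-free $L^2$ data, and they can be concatenated. For a time-independent force, the weak global attractor consists of the values of the Leray--Hopf solutions that are bounded on $\R$; see \cite{FMRT,CDK}.

\subsection{Littlewood--Paley decomposition}
Fix a smooth radial function $0\le\chi\le1$ that equals $1$ for $|\xi|\le\frac34$ and $0$ for $|\xi|\ge1$. For $q\in\Z$, let $u_{\le q}$ have Fourier coefficients $\chi(2^{-q-1}k)\hat u(k)$. Put $u_{>q}:=u-u_{\le q}$ and $u_q:=u_{\le q}-u_{\le q-1}$. The spectrum of $u_q$ lies in $\frac342^q\le|k|\le2^{q+1}$. We use Bernstein's inequality freely; see \cite{BCD}.

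\subsection{Two estimates for the nonlinear term}

\begin{Lemma}\label{L:lip}
Let $a$ be smooth and $w\in H^1$, both divergence free with zero mean. Then
\[
|(a\cdot\nabla w,D^{-1}w)|+|(w\cdot\nabla a,D^{-1}w)|\lesssim\|\nabla a\|_\infty\|w\|_{H^{-1/2}}^2 .
\]
\end{Lemma}

\begin{proof}
Let $\Phi_t$ be the flow of $a$. On zero mean functions, the map $\phi\mapsto\phi\circ\Phi_t$ is an isometry of $L^2$ and has norm at most $e^{|t|\|\nabla a\|_\infty}$ on $H^1$. By duality and interpolation, its norm on $H^{-1/2}$ is at most $e^{|t|\|\nabla a\|_\infty/2}$. Differentiating $\|w\circ\Phi_t\|^2_{H^{-1/2}}$ at $t=0$ bounds the first term.

For the second term, write $w=\curl A$ with $\|A\|_2=\|w\|_{H^{-1}}$. Then $w\cdot\nabla a^j=\dv(A\times\nabla a^j)$. So the map $w\mapsto w\cdot\nabla a$, on divergence-free fields, has norm $\lesssim\|\nabla a\|_\infty$ both in $L^2$ and in $H^{-1}$. By interpolation the same holds in $H^{-1/2}$.
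\end{proof}

Let $\omega_h$ be a standard even nonnegative mollifier supported in $B_h$, with $h<\frac14$. Put $\rho_h:=\omega_h*\omega_h$. The next lemma is a commutator estimate in the spirit of \cite{CET}.

\begin{Lemma}\label{L:flux}
If $a,w\in H^1$ are divergence free, then, uniformly in $h$,
\[
|(a\cdot\nabla w,\rho_h*w)|+|(w\cdot\nabla a,\rho_h*w)|\lesssim\int_{\T^3}g_a|w|^2\,dx .
\]
\end{Lemma}

\begin{proof}
Integrating by parts and using that $\nabla\rho_h$ is odd, we get
\[
(a\cdot\nabla w,\rho_h*w)=-\frac12\iint\big(a(x)-a(y)\big)\cdot\nabla\rho_h(x-y)\ w(x)\cdot w(y)\,dx\,dy .
\]
Since $2|w(x)||w(y)|\le|w(x)|^2+|w(y)|^2$, symmetry bounds this by
\[
Ch^{-4}\int|w(x)|^2\int_{B_{2h}(x)}|a(x)-a(y)|\,dy\,dx .
\]
For almost every $x$, the inner integral is
\[
\lesssim h^3\int_{B_{2h}(x)}\frac{|\nabla a(y)|}{|x-y|^{2}}\,dy\lesssim h^4g_a(x).
\]
Similarly, the second term is at most $\frac12\int(|\nabla a|+\rho_h*|\nabla a|)|w|^2\,dx$. Both $|\nabla a|$ and $\rho_h*|\nabla a|$ are $\lesssim g_a$ almost everywhere.
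\end{proof}

If $u,v$ are weak solutions with the same force, then $w=u-v$ solves
\begin{equation}\label{weq}
w_t-\Delta w+u\cdot\nabla w+w\cdot\nabla v+\nabla\pi=0 .
\end{equation}
Hence $y_h:=\|\omega_h*w\|_2^2$ is locally absolutely continuous, and
\begin{equation}\label{moll}
\tfrac12y_h'+\|\nabla\omega_h*w\|_2^2=\Pi_h:=-(u\cdot\nabla w+w\cdot\nabla v,\rho_h*w).
\end{equation}
Also $y_h(t)\le\|w(t)\|_2^2$, and $y_h(t)\to\|w(t)\|_2^2$ as $h\to0$, for every $t$.

\section{Proof of Theorem \ref{T1}}

The use of a negative Sobolev norm for $w$ is taken from \cite{CD}. Multiplier norms are a standard tool in uniqueness questions; see \cite{LR}.

Put $y:=\|w\|_{H^s}^2$, $Y:=(y-4\delta^2)_+$, and $E:=\{\tau\in(t_0,t):y(\tau)>4\delta^2\}$. For almost every $\tau\in E$ we have $u,v\in H^1$ and $\|(I-P_\lb)w\|_{H^s}^2\ge\frac34y$. Therefore $\lb<\infty$ and
\begin{equation}\label{gap}
\lb\|w\|_{H^s}\le\|w\|_{H^{1+s}} .
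\end{equation}
At such a time, split $u=u^l+u^h$, where $u^l:=u_{\le q}$ and $\la_q=\lb^s_u$. Split $v$ in the same way at its own wavenumber. Both wavenumbers are at most $\lb$, so
\begin{equation}\label{low}
\|\nabla u^l\|_\infty+\|\nabla v^l\|_\infty\le2c_0\lb^2 .
\end{equation}

\emph{The case $s=-\frac12$.} The tensors $u\otimes u$ and $v\otimes v$ belong to $L^2_{\rm loc}(L^{3/2})$, and $L^{3/2}\subset H^{-1/2}$. Thus $w_t\in L^2_{\rm loc}(H^{-3/2})$, while $w\in L^2_{\rm loc}(H^{1/2})$. By the Lions--Magenes lemma, $y$ is absolutely continuous and
\[
\tfrac12y'+\|w\|_{H^{1/2}}^2=-(u\cdot\nabla w+w\cdot\nabla v,D^{-1}w).
\]
By Lemma~\ref{L:lip} and \eqref{low}, the fields $u^l$ and $v^l$ contribute at most $Cc_0\lb^2y$ to the right side. After an integration by parts, $u^h$ and $v^h$ contribute
\[
\sum_{i,j}\int\big((u^h)^iw^j+w^i(v^h)^j\big)\,\partial_iD^{-1}w^j\,dx .
\]
The symbol of $\partial_iD^{-1}$ is bounded by $1$. So the definition of $\cR_q^{h,-1/2}$ bounds this sum by
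\[
Cc_0\|w\|_{1/2,\lb}^2\le Cc_0\big(\|w\|_{H^{1/2}}^2+\lb\|w\|_{H^{-1/2}}\|w\|_{H^{1/2}}\big).
\]
By \eqref{gap}, the total is at most $\frac12\|w\|_{H^{1/2}}^2$ if $c_0$ is small. Hence $y'\le-\|w\|_{H^{1/2}}^2\le-y$ almost everywhere on $E$. It follows that $Y'\le-Y$ almost everywhere, which gives \eqref{stab}.

\emph{The case $s=0$.} We estimate $\Pi_h$ in \eqref{moll}. For $u^l$ and $v^l$, use Lemma~\ref{L:flux} and $g_a\le\|\nabla a\|_\infty$. For $u^h$ and $v^h$, move the derivative onto $\rho_h*w$ and use the definition of $\cR^{h,0}_q$. Together with \eqref{gap}, this gives
\[
|\Pi_h|\le Cc_0\big(\lb^2\|w\|_2^2+\|w\|_{1,\lb}\|\nabla w\|_2\big)\le\tfrac12\|\nabla w\|_2^2
\]
almost everywhere on $E$, if $c_0$ is small. The set $E_h:=\{\tau\in(t_0,t):y_h>4\delta^2\}$ is contained in $E$, and $1_{E_h}\to1_E$ pointwise. For $t_0\le t_1\le t_2\le t$, the chain rule yields
\[
(y_h-4\delta^2)_+\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}1_{E_h}\big(\|\nabla w\|_2^2-2\|\nabla\omega_h*w\|_2^2\big)\,d\tau .
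\]
By dominated convergence,
\[
Y(t_2)-Y(t_1)\le-\int_{t_1}^{t_2}1_E\|\nabla w\|_2^2\,d\tau\le-\int_{t_1}^{t_2}Y\,d\tau .
\]
Thus $Y$ is nonincreasing and $(1+t_2-t_1)Y(t_2)\le Y(t_1)$. Iterating over a fine partition gives $Y(t)\le e^{-(t-t_0)}Y(t_0)$, and \eqref{stab} follows.

For the last two assertions of the theorem, first let $t\to\infty$ and then $\delta\to0$; or take $\delta=0$ and let $t_0\to-\infty$. \qed

\section{Estimates of the determining wavenumber in terms of Kolmogorov's dissipation wavenumber}\label{sec:kol}

We begin by bounding the multiplier norms.

\begin{Lemma}\label{L:mult}
For $q\ge0$ we have $\cR^{h,-1/2}_q\le\cR^{h,0}_q$, and
\begin{align}
\cR^{h,-1/2}_q&\lesssim\la_q^{\frac3r-\frac12}\Big(\sum_{p>q}\la_p^{-1}\|u_p\|_r^2\Big)^{\frac12},&&6\le r\le\infty,\label{m1}\\
\cR^{h,0}_q&\lesssim\la_q^{-1}\Big(\sum_{p>q}\|u_p\|_\infty^2\Big)^{\frac12},\label{m2}\\
\cR^{h,0}_q&\lesssim_r\sup_{p>q}\la_p^{\frac3r-1}\|u_p\|_r,&&2<r<3.\label{m3}
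\end{align}
\end{Lemma}

\begin{proof}
The first claim follows by interpolating between a multiplication operator and its adjoint.

For \eqref{m1}, let $\|\phi\|_{1/2,\la_q}=\|\psi\|_{1/2,\la_q}=1$ and $\frac1b=\frac12-\frac1r$, so that $2\le b\le3$. Interpolation between $L^2$ and $L^3$ gives $\|\phi\|_b+\|\psi\|_b\lesssim\la_q^{3/r-1/2}$. Since $\int u_p\,\phi_{\le p-3}\,\psi_{\le p-3}\,dx=0$, we have
\[
\Big|\int u_p\phi\psi\,dx\Big|\lesssim\la_q^{\frac3r-\frac12}\|u_p\|_r\big(\|\phi_{>p-3}\|_2+\|\psi_{>p-3}\|_2\big).
\]
By Plancherel's theorem, $\sum_p\la_p\|\phi_{>p-3}\|_2^2\lesssim1$, and the same holds for $\psi$. Summing over $p>q$ with the Cauchy--Schwarz inequality proves \eqref{m1}.

For \eqref{m2}, the spectrum of $u_p\phi_{\le p-3}$ lies in $2^{p-1}\le|k|\le2^{p+2}$. Also $\|\phi_{>p-3}\|_2\lesssim\la_p^{-1}\|\nabla\phi\|_2$. Therefore
\[
\|u_{>q}\phi\|_2\lesssim\Big(\sum_{p>q}\|u_p\|_\infty^2\Big)^{\frac12}\|\phi\|_2+\sum_{p>q}\la_p^{-1}\|u_p\|_\infty\|\nabla\phi\|_2,
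\]
and \eqref{m2} follows from the Cauchy--Schwarz inequality.

Finally, \eqref{m3} follows from the standard inclusions $B^{3/r-1}_{r,\infty}\subset L^{3,\infty}$ for $r<3$, $H^1\subset L^{6,2}$, and $L^{3,\infty}\cdot L^{6,2}\subset L^2$; see \cite{LR}.
\end{proof}

We can now verify the comparison made after Theorem~\ref{T1}. The wavenumber of \cite{CDK} requires $\la_q^{-1}\|u_{\le q}\|_\infty$ and the supremum in \eqref{m3} to be small. By Bernstein's inequality and \eqref{m3}, it is at least $\lb^0_u\ge\lb_u^{-1/2}$.

The wavenumber of \cite{CP} requires, for some $(r,\beta)\in[2,\infty]\times[0,3]$ other than $(\infty,0)$, that $\cR^l_q<c_{r,\beta}$ and
\[
2^{(p-q)(\frac3r+\frac{\beta-1}2)}\la_q^{\frac3r-1}\|u_p\|_r<c_{r,\beta}\qquad\text{for all }p>q.
\]
Here $c_{r,\beta}\le c(\beta+\frac1r)^2$, and $c$ is a free small constant. Bernstein's inequality reduces the case $r<6$ to $r=6$. For $r\ge6$, \eqref{m1} gives
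\[
\cR_q^{h,-1/2}\lesssim c_{r,\beta}\Big(\sum_{j\ge1}2^{-j(\beta+6/r)}\Big)^{\frac12}\lesssim c .
\]
So this wavenumber is at least $\lb_u^{-1/2}$. The wavenumber of \cite{CD} corresponds to $r=\infty$ and a fixed $\beta>0$.

\begin{proof}[Proof of Theorem \ref{T2}]
Write $K=K_{u,d}$ and $m=m_d(X)\ge\frac13$. We may assume $X<\infty$. Choose $q$ with $K/2<\la_q\le K$. For $C_0\ge4$,
\[
\la_q^{d+1}\ge\tfrac12C_0\,mX,\qquad\min\{q+1,(3-d)^{-1}\}\lesssim m\log C_0 .
\]
By the Bernstein and Cauchy--Schwarz inequalities,
\[
(\cR^l_q)^2\lesssim\la_q^{-4}\,\cI_d\sum_{p=0}^q\la_p^{3-d}\lesssim\min\{q+1,(3-d)^{-1}\}\la_q^{-d-1}X\lesssim\frac{\log C_0}{C_0}.
\]
By \eqref{m1} with $r=\infty$, we have $(\cR_q^{h,-1/2})^2\lesssim\la_q^{-d-1}\cI_d\lesssim C_0^{-1}$. If $d\ge1$, then \eqref{m2} gives the same bound for $(\cR_q^{h,0})^2$. So for large $C_0$,
\begin{equation}\label{KvsL}
\lb_u^{-1/2}\le K_{u,d}\quad(0\le d\le3),\qquad\lb^0_u\le K_{u,d}\quad(1\le d\le3).
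\end{equation}

Under \eqref{int} we have $\av X\le(1+C_*)\kappa_d^{d+1}$. If $d\le2$, then $m_d\sim1$, and \eqref{Kbound} follows from Jensen's inequality. If $d>2$, then $m_d^{1/d}$ is concave, and the H\"older and Jensen inequalities give
\[
\av{(mX)^{\frac1{d+1}}}\le\av X^{\frac1{d+1}}\av{m^{\frac1d}}^{\frac d{d+1}}\le\big(\av X\,m_d(\av X)\big)^{\frac1{d+1}}.
\]
This proves \eqref{Kbound}.

It remains to prove convergence in $L^2$. For $d\ge1$ it follows from \eqref{KvsL} and Theorem~\ref{T1} with $s=0$. Let $d<1$. Then Theorem~\ref{T1} gives $\|w(t)\|_{H^{-1/2}}\to0$, and the definition of $K_{u,d}$ and $K_{v,d}$ gives $\|\nabla w\|_2\lesssim\lb^{(d+1)/2}$. Fix $\la\ge1$. At times when $\lb\le\la$,
\[
\|w\|_2\le\|w\|_{H^{-1/2}}^{2/3}\|\nabla w\|_2^{1/3}\lesssim\la^{1/3}\|w\|_{H^{-1/2}}^{2/3}.
\]
At times when $\la<\lb<\infty$,
\[
\|w\|_2\le\|P_\lb w\|_2+\lb^{-1}\|\nabla w\|_2\le\|P_\lb w\|_2+C\la^{\frac{d-1}2}.
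\]
When $\lb=\infty$ we have $w=P_\lb w$. Hence $\limsup_{t\to\infty}\|w(t)\|_2\lesssim\la^{(d-1)/2}$. Now let $\la\to\infty$.
\end{proof}

\section{Determining volume elements}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix a time at which $u\in H^1$, and put $Z:=\|g_u\|_2^2/c_1^2$. Every dyadic subcube of a resolved cube is resolved. Every cube with $\ell(Q)Z\le1$ is also resolved. So $\cP_u$ is a finite partition. It is obtained by splitting each unresolved cube into eight.

We count the cubes as Birman and Solomyak do in \cite{BS}. If $Z\le1$, there are no unresolved cubes. In general, an unresolved cube of side $2^{-j}$ carries more than $2^jc_1^2$ of the integral of $g_u^2$. So there are at most $\min\{8^j,2^{-j}Z\}$ such cubes. Splitting the sum at $16^j\sim Z$, we get
\[
\#\cP_u\le1+7\sum_{j\ge0}\min\{8^j,2^{-j}Z\}\lesssim1+Z^{3/4}.
\]
Since $Z\lesssim\|\nabla u\|_2^2$, this and Jensen's inequality prove \eqref{count}.

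Let $Q\in\cP_u$. The Sobolev--Poincar\'e inequality on $Q$ gives
\[
\|w\|_{L^4(Q)}^2\lesssim\ell(Q)^{\frac12}\big(\|\nabla w\|_{L^2(Q)}^2+\ell(Q)|\bar w_Q|^2\big).
\]
By \eqref{res} and the Cauchy--Schwarz inequality,
\[
\int_Qg_u|w|^2\,dx\le\|g_u\|_{L^2(Q)}\|w\|_{L^4(Q)}^2\lesssim c_1\big(\|\nabla w\|_{L^2(Q)}^2+\ell(Q)|\bar w_Q|^2\big).
\]
Sum over $\cP_u$, and do the same for $g_v$ and $\cP_v$. Let $\mathcal E(\tau)$ denote the sum over cubes in \eqref{vol}. By Lemma~\ref{L:flux}, if $c_1$ is small, then for almost all times
\[
|\Pi_h|\le C\int(g_u+g_v)|w|^2\,dx\le\tfrac12\big(\|\nabla w\|_2^2+\mathcal E\big).
\]
Integrating \eqref{moll} yields
\[
y_h(t)+2\int_{t_0}^t\|\nabla\omega_h*w\|_2^2\,d\tau\le y_h(t_0)+\int_{t_0}^t\big(\|\nabla w\|_2^2+\mathcal E\big)\,d\tau .
\]
Letting $h\to0$ gives \eqref{vol}. If $\mathcal E=0$, exponential decay follows as at the end of the proof of Theorem~\ref{T1}.
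\end{proof}

Now let $f$ be time independent, and let $u,v$ be Leray--Hopf solutions that are bounded on $\R$. If their averages over the cubes of $\cP_u\cup\cP_v$ agree for $t<0$, then letting $t_0\to-\infty$ shows that $u=v$ for $t\le0$. Restoring dimensions, the energy inequality gives $\|u\|_2\le\nu\la_0^{-1/2}G$ and
\[
\av{\|\nabla u\|_2^2}\le\frac{\nu G^2}{T\la_0}+\la_0\nu^2G^2 .
\]
So for $T\ge(\nu\la_0^2)^{-1}$ we have $(L\kappa_d)^{d+1}\le2G^2$. In particular,
\[
\av{\#\cP_u}\lesssim1+G^{3/2}.
\]

\section{The case of steady states}\label{sec:steady}

Suppose that $U$ and $W$ are smooth, divergence free, and satisfy
\begin{equation}\label{lin}
-\Delta W+\dv(U\otimes W+W\otimes U)+\nabla\pi=0 .
\end{equation}
Then $U+\epsilon W$ and $U-\epsilon W$ are steady states with the same force
\begin{equation}\label{force}
f=-\Delta U+\dv(U\otimes U+\epsilon^2W\otimes W).
\end{equation}
We take $U$ to be a vortex tube and $W$ a stack of Taylor vortices. The mechanism is the classical one of Velte \cite{Ve} and Yudovich \cite{Yu}. Here we need it without walls and uniformly in the size of the box.

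Write $x=(x',z)$ with $x'\in\R^2$, and let $B\subset\R^2$ be the disc of radius $2$ centered at the origin.

\begin{Lemma}\label{L:tube}
There are $\Psi\in C_c^\infty(B)$, $\mu>0$, and $R_0$ with the following property. For every $R\ge R_0$, there is $\mu_R\in[\mu/2,2\mu]$ such that \eqref{lin} has a smooth nonzero divergence-free solution
\begin{equation}\label{form}
W=\big(W'(x')\cos z,\ W_3(x')\sin z\big)
\end{equation}
on $(\R/2\pi R\Z)^2\times(\R/2\pi\Z)$, where $U$ is the periodic extension of $\mu_R^{-1}(\nabla^\perp\Psi,0)$.
\end{Lemma}

\begin{proof}
\emph{Step 1: an eigenvalue problem.} We identify a field of the form \eqref{form} with its profile $(W',W_3)$. Let $V=(V'(x'),0)$ be bounded, divergence free, and supported in $B$. For $W\in L^2(B;\R^3)$, the field $\dv(V\otimes W+W\otimes V)$ is again of the form \eqref{form}. Let $\widetilde W$ solve
\[
-\Delta\widetilde W+\nabla\pi=-\dv(V\otimes W+W\otimes V),\qquad\dv\widetilde W=0,
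\]
with horizontal period $2\pi R$, or on $\R^2$ if $R=\infty$. Put $\mathcal T_{V,R}W:=\widetilde W|_B$. This operator maps $L^2(B)$ boundedly into $H^1(B)$, so it is compact on $L^2(B)$.

The vertical frequency is $\pm1$. Hence, for $R=\infty$, the profile of $\widetilde W$ is obtained from the products $V^iW^j$ by a Fourier multiplier on $\R^2$ with a smooth symbol of order $-1$. Its kernel is $O(|x'|^{-1}(1+|x'|)^{-3})$. For finite $R$, the kernel is the periodization of this one. Young's inequality with $L^{3/2}*L^{6/5}\subset L^2$ gives, for $R\ge2$,
\begin{equation}\label{cont}
\|\mathcal T_{V,R}\|\lesssim\|V\|_{L^3(B)},\qquad\|\mathcal T_{V,R}-\mathcal T_{V,\infty}\|\lesssim R^{-4}\|V\|_{L^3(B)} .
\end{equation}

\emph{Step 2: an explicit vortex.} In polar coordinates, let
\[
V_a:=r^{-1}1_{\{a<r<1\}}e_\theta,\qquad\mathcal T:=\mathcal T_{V_a,\infty}.
\]
We claim that for small $a$, the operator $\mathcal T$ has an eigenvalue $\mu>0$ of odd algebraic multiplicity.

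The operator $\mathcal T$ commutes with rotations about the $z$ axis. A finite-dimensional real representation of $SO(2)$ without invariant vectors has even dimension. So it suffices to find a simple positive eigenvalue on rotation-invariant profiles $(W_re_r+W_\theta e_\theta,W_3)$.

Generalized eigenvectors for a nonzero eigenvalue lie in the range of $\mathcal T$. We may therefore work with $H^1(\R^2)$ profiles of divergence-free fields. For these, $W_3$ is determined by $W_r$, and $W_r$ is continuous for $r>0$. Moreover,
\[
-\dv(V_a\otimes W+W\otimes V_a)=\Big(\frac{2W_\theta}{r^2}1_{\{a<r<1\}}\,e_r+\frac{W_r}{r}(\delta_1-\delta_a)\,e_\theta\Big)\cos z ,
\]
where $\delta_1,\delta_a$ are Dirac masses in the variable $r$.

Let $A:=1-\partial_r^2-r^{-1}\partial_r+r^{-2}$. A force $F(r)e_\theta\cos z$ is divergence free and produces $\widetilde W_\theta=A^{-1}F$. A force $F(r)e_r\cos z$ is a horizontal gradient. The Leray projection multiplies its horizontal part by $(1+|\xi'|^2)^{-1}$, so it produces $\widetilde W_r=A^{-2}F$. With respect to the measure $s\,ds$, the kernels of $A^{-1}$ and $A^{-2}$ are
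\[
\Gamma(r,s)=I_1(\min\{r,s\})K_1(\max\{r,s\}),\qquad
\Gamma_2(r,t)=\int_0^\infty\Gamma(r,s)\Gamma(s,t)\,s\,ds,
\]
where $I_1,K_1$ are the modified Bessel functions. Thus
\[
\widetilde W_\theta(r)=\Gamma(r,1)W_r(1)-\Gamma(r,a)W_r(a),\qquad
\widetilde W_r(r)=2\int_a^1\Gamma_2(r,t)W_\theta(t)\frac{dt}t .
\]
So $\mathcal T$ exchanges the $W_r$ and $W_\theta$ components. The restriction of $\mathcal T^2$ to the $W_r$ component factors through $(W_r(1),W_r(a))$. Its nonzero eigenvalues, with multiplicities, are those of the matrix
\[
\begin{pmatrix}H(1,1)&-H(1,a)\\H(a,1)&-H(a,a)\end{pmatrix},\qquad
H(r,s):=2\int_a^1\Gamma_2(r,t)\Gamma(t,s)\frac{dt}t .
\]

The kernel $\Gamma$ is positive and bounded. Since $I_1$ increases and $K_1$ decreases, $\Gamma(s,t)\le I_1(t)K_1(s)$ for all $s,t$. As $\int_0^\infty K_1(s)s\,ds<\infty$, we get $\Gamma_2(r,t)\lesssim t$ for $t\le1$. Also $\Gamma(t,a)\lesssim a/t$ for $a\le t\le1$. Consequently, uniformly in $r$,
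\[
H(r,1)\lesssim1,\qquad H(r,a)\lesssim a\log(1/a).
\]
Moreover, $H(1,1)$ increases to a positive limit as $a\to0$. So the trace of the matrix has a positive limit, and its determinant tends to zero. For small $a$ it therefore has a simple eigenvalue $\mu^2>0$.

The restriction of $\mathcal T^2$ to the $W_\theta$ component has the same nonzero eigenvalues and multiplicities. Hence the multiplicities of $\mu$ and $-\mu$ for $\mathcal T$ on invariant profiles add up to $2$. They are equal, because the map $W_\theta\mapsto-W_\theta$ conjugates $\mathcal T$ to $-\mathcal T$. Thus $\mu$ is simple on invariant profiles, and the claim follows.

\emph{Step 3: perturbation.} We have $V_a=\nabla^\perp\Psi_a$, where $\Psi_a:=1_{\{r<1\}}\log\max\{r,a\}$. Let $\Psi$ be a mollification of $\Psi_a$, and let $V=(\nabla^\perp\Psi,0)$. By \eqref{cont}, $\mathcal T_{V,R}$ is as close to $\mathcal T$ in norm as we wish, provided the mollification is fine and $R\ge R_0$.

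The total algebraic multiplicity in a small disc about $\mu$ is then unchanged, hence odd. Nonreal eigenvalues come in conjugate pairs. So $\mathcal T_{V,R}$ has a real eigenvalue $\mu_R\in[\mu/2,2\mu]$. If $W$ is a real eigenvector, then $\widetilde W=\mu_RW$ on $B$. Hence $\widetilde W$ is a nonzero solution of \eqref{lin} with $U=\mu_R^{-1}V$. It is smooth by elliptic regularity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
We may assume that $R_0$ is a power of $2$. Let $N$ be a large power of $2$. Choose a power of $2$, denoted $M$, with
\[
1\le M\le N/R_0,\qquad M\sim N^{(d-1)/2},
\]
and take $M=N/R_0$ if $d=3$. Apply Lemma~\ref{L:tube} with $R=N/M$, and put
\[
U^N(x):=NU(Nx),\qquad W^N(x):=NW(Nx).
\]
These are zero mean fields on $\T^3$ that solve \eqref{lin}. Let $u=U^N+\epsilon W^N$ and $v=U^N-\epsilon W^N$, with the force given by \eqref{force}. All Fourier modes of $u-v$ have $k_3=\pm N$. So $P_\la u=P_\la v$ for $\la<N\la_0$.

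The field $U^N$ consists of $M^2$ disjoint tubes of radius $\sim1/N$. Therefore
\[
\|\nabla U^N\|_2^2\sim\|U^N\|_4^4\sim M^2N^2\sim N^{d+1}.
\]
The stream function of $U^N$ is bounded, and its third derivatives are $O(N^3)$. Hence
\[
\|(U^N)_q\|_\infty\lesssim\la_q\min\{1,(N/\la_q)^3\},\qquad\cI_d(U^N)\lesssim N^{d+1}.
\]
If $\epsilon=\epsilon(N)$ is small, then $u$ and $v$ satisfy the same bounds on $\|\nabla\cdot\|_2$, $\|\cdot\|_4$, and $\cI_d$. This gives \eqref{int} and $\kappa_d\sim N$. The energy equality and the equation give
\[
\|\nabla u\|_2\le\|f\|_{H^{-1}}\lesssim\|\nabla u\|_2+\|u\|_4^2,
\]
so $G\sim N^{(d+1)/2}$.

Let $d=3$. Then $R=R_0$, so $W$ does not depend on $N$. For $w=2\epsilon W^N$ we have $\|w\|_\infty\lesssim\epsilon N$ and $\|\nabla w\|_2\sim\epsilon N^2$. By \eqref{form}, $\bar w_Q=0$ for every dyadic cube with $\ell(Q)\ge2\pi/N$. Each smaller cube satisfies
\[
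\ell(Q)|\bar w_Q|^2\lesssim\epsilon^2N\sim N^{-3}\|\nabla w\|_2^2.
\]
Summing over $\cP$ proves \eqref{volsharp}.
\end{proof}

\section{The case of time-dependent forces}\label{sec:time}

We use the following result \cite[Theorem 1.1 and Section 1]{ABC2}. There are $T_0>0$, a force $g$, and two distinct Leray solutions $v^1,v^2$ on $\T^3\times[0,T_0]$ with force $g$ and zero initial data. Moreover,
\[
v^1=t^{-1/2}\bar U(x/\sqrt t),\qquad g=t^{-3/2}\bar F(x/\sqrt t),
\]
where $\bar U$ and $\bar F$ are smooth and compactly supported.

Since $v^1$ is divergence free and supported in a small ball, it has zero mean. Hence $g$ and $v^2$ have zero mean too, and
\[
\|g(t)\|_{H^{-1}}\lesssim\|g(t)\|_{6/5}\lesssim t^{-1/4}.
\]
The solution $v^1$ is smooth for $t>0$. By weak--strong uniqueness, $v^1$ and $v^2$ therefore differ at arbitrarily small times.

\begin{Lemma}\label{L:branch}
For every $\theta>0$, there are $t_*\in(0,1)$ and Leray solutions $v^1,v^2$ on $[0,3]$ with forces $f^1,f^2$, such that $f^1=f^2$ on $(0,t_*)$ and
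\[
\int_0^3\|f^i\|_{H^{-1}}^2\,dt\le\theta,\qquad v^i(0)=v^i(3)=0,\qquad v^1(t_*)\ne v^2(t_*).
\]
\end{Lemma}

\begin{proof}
Choose $t_*<1$ such that $v^1(t_*)\ne v^2(t_*)$ and $\sigma:=\int_0^{t_*}\|g\|_{H^{-1}}^2\,dt$ is small. Continue $v^i$ from $t_*$ as a Leray solution with zero force. By the energy inequality, there is $t_i\in(1,2)$ with $\|\nabla v^i(t_i)\|_2^2\le\sigma$. On $[t_i,3]$, redefine
\[
v^i(t):=\frac{3-t}{3-t_i}\,e^{(t-t_i)\Delta}v^i(t_i),\qquad f^i:=v^i_t-\Delta v^i+v^i\cdot\nabla v^i .
\]
This is a strong solution, and $\|f^i\|_{H^{-1}}\lesssim\sqrt\sigma+\sigma$ on $[t_i,3]$. It remains to take $\sigma$ small enough.
\end{proof}

For a positive integer $N$, the scaling
\begin{equation}\label{scale}
u\mapsto Nu(Nx,N^2t),\qquad f\mapsto N^3f(Nx,N^2t)
\end{equation}
preserves Leray solutions. It places the spectrum in $N\Z^3\setminus\{0\}$. It multiplies $\int\|f\|_{H^{-1}}^2\,dt$, taken over corresponding time intervals, by $N^2$.

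\begin{proof}[Proof of Theorem \ref{T5}]
(a) Apply Lemma~\ref{L:branch}, and put $2\gamma:=\|v^1(t_*)-v^2(t_*)\|_{H^{-1/2}}>0$. We construct $f$, $u$, and $v$ inductively, starting from $u(0)=v(0)=0$.

Suppose that they are defined up to time $3n$, with $v(3n)=0$. Continue $u$ to $[3n,3n+t_*]$ as any Leray solution with the force $f^1(\cdot-3n)=f^2(\cdot-3n)$. By the triangle inequality, there is $i\in\{1,2\}$ such that
\[
\|u(3n+t_*)-v^i(t_*)\|_{H^{-1/2}}\ge\gamma .
\]
On $[3n,3n+3]$, set $f=f^i(\cdot-3n)$ and $v=v^i(\cdot-3n)$. Then continue $u$ up to time $3n+3$ as a Leray solution with this force.

The resulting solutions are at distance at least $\gamma$ at every time $3n+t_*$. Apply \eqref{scale} with $N>L\la$. Then $P_\la u=P_\la v=0$, the upper limit of the distance is still positive, and
\[
\sup_t\int_t^{t+1}\|f\|_{H^{-1}}^2\,d\tau\le3N^4\theta.
\]
Choose $\theta=\eta/(3N^4)$.

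(b) For $n\ge1$, apply Lemma~\ref{L:branch} with $\theta=8^{-n}\eta$. Rescale by \eqref{scale} with $N=2^n$, and translate to the interval
\[
J_n:=[n,n+3\cdot4^{-n}].
\]
Call the results $v^i_n$ and $f^i_n$. Let $t_n\in J_n$ be the time that corresponds to $t_*$. Put $v=v^1_n$ and $f=f^1_n$ on $J_n$, and $v=f=0$ elsewhere. Then $v$ is a Leray--Hopf solution on $\R$, and
\[
\int_\R\|f\|_{H^{-1}}^2\,dt\le\sum_{n\ge1}4^n8^{-n}\eta=\eta .
\]

Given $\la$, choose $n$ with $2^n>L\la$. Let $u=v$ for $t\le n$, and let $u=v_n^2$ on $[n,t_n]$. For $t\ge n$, the force has period $2^{-n}L$ in each variable. So we can continue $u$ from $t_n$ as a Leray solution with that period.

Both $u$ and $v$ are bounded in $L^2$ by the energy inequality, and $u(t_n)\ne v(t_n)$. Their difference vanishes for $t\le n$, and its spectrum lies in $2^n\Z^3\setminus\{0\}$ for $t\ge n$. Hence $P_\la u\equiv P_\la v$.
\end{proof}

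\end{document}
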